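\documentclass{ws-procs9x6}

\begin{document}

\title{TWO-LOOP FUNCTIONAL RENORMALIZATION OF ELASTIC MANIFOLDS
WITH LONG-RANGE CORRELATED DISORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete two-loop functional renormalization group (FRG)
equations for an elastic manifold whose disorder correlations decay as
$x^{-a}$, both in equilibrium and at depinning. They give the dynamic and
velocity exponents to second order in $\varepsilon=4-d$ and $\delta=4-a$,
and the random field roughness and elasticity exponents to third order.
In each case this is one order more than was known. We also find that the
correlations generate a Kardar-Parisi-Zhang (KPZ) nonlinearity at depinning.
This effect is absent at one loop, and it makes the long-range depinning
fixed point multicritical. For periodic systems we obtain the displacement
amplitude and the boundary of the long-range phase to second order.
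\end{abstract}

\bodymatter

\section{Manifolds pinned by correlated disorder}

Domain walls, charge density waves and vortex arrays\cite{review} are often
pinned by extended defects as well as by point impurities. Randomly oriented
defects give the disorder long-range (LR) power-law
correlations.\cite{WH,FLW} We consider a $d$-dimensional manifold with a
scalar displacement $u_{xt}$ at zero temperature,
\begin{equation}
\eta\,\partial_t u_{xt}=c\nabla^2u_{xt}-m^2(u_{xt}-w)+F(x,u_{xt}).
\label{eom}
\end{equation}
The mass $m$ is an infrared cutoff. Depinning corresponds to $w=vt$ with
$v\to0^+$, and equilibrium to the ground state at fixed $w$. The pinning
force is a centered Gaussian field with
\begin{equation}
\overline{F(x,u)F(x',u')}=\Delta_1(u-u')\,\delta^d(x-x')
+\Delta_2(u-u')\,g(x-x').
\label{cor}
\end{equation}
In momentum space $g(q)=q^{-\tau}$, where $\tau=d-a=\delta-\varepsilon>0$.
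For small $\varepsilon$ and $\tau$ this means
$g(x)\simeq\tau|x|^{-a}/2\pi^2$. The bare $\Delta_2$ is smooth. It is of
random field (RF) type if $\int\Delta_2>0$, and of random bond (RB) type if
it is the second derivative of a rapidly decaying function. It may also be
periodic. The exponents are defined by $u\sim x^\zeta$, $t\sim x^z$ and
$c\sim x^{-\psi}$. The correlation length and velocity exponents follow
from $1/\nu=2-\zeta+\psi$ and $\beta=\nu(z-\zeta)$.\cite{FLW}

For short-range (SR) disorder, $\Delta_2=0$, the statistical tilt symmetry
(STS) enforces $\psi=0$ and forbids a KPZ term $\lambda(\nabla u)^2$ in
Eq.~(\ref{eom}). Fedorenko, Le Doussal and Wiese\cite{FLW} solved the LR
problem at one loop; Ref.~\refcite{Fproc} gives a summary. They found a
cusp in $\Delta_1$, an analytic $\Delta_2$, and a LR RF fixed point (FP)
with $z=2-\varepsilon/3+\delta/9$ and $\beta=1-\varepsilon/6+\delta/18$.
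Although LR correlations break the STS, the one-loop KPZ coefficient
vanishes, and they concluded that this term is not generated.

Fedorenko\cite{F08} then computed $\psi$ at its leading, second order.
He combined it with the exact relations
\begin{equation}
\zeta_{\rm RF}=(\delta+2\psi)/3,\qquad \zeta_{\rm RB}=(\delta+2\psi)/5
\label{exact}
\end{equation}
to obtain the static roughness to second order. That route avoids the
two-loop flow of the disorder, so it yields neither the corrections to $z$
and $\beta$ nor the next order of $\psi$. To our knowledge these have
remained open.

Our main result is the missing flow. Let $\Delta=\Delta_1+\Delta_2$, and let
$\kappa=+1$ at depinning and $\kappa=-1$ in equilibrium. In the
dimensionless variables defined in Sec.~\ref{sec2},
\begin{eqnarray}
\partial_\ell\Delta&=&(\varepsilon-2\zeta+2\psi)\Delta+\zeta u\Delta'
+\tau\Delta_2-\tfrac12\big[(\Delta-\Delta(0))^2\big]''\nonumber\\
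&&+\tfrac12\big[(\Delta-\Delta(0))\Delta'^2\big]''
+\tfrac{\kappa}{2}\Delta'(0^+)^2\Delta'',\label{fD}\\
\partial_\ell\Delta_2&=&(\delta-2\zeta+2\psi)\Delta_2+\zeta u\Delta_2'
+D\Delta_2'',\label{fD2}\\
\partial_\ell\lambda&=&\zeta\lambda
-\tfrac{\tau}{4}\,\Delta'(0^+)\,\Delta_2''''(0),\label{fl}\\
\psi&=&-\partial_\ell\ln c=\tfrac{\tau}{d}\,\Delta_2''(0)
+\lambda\Delta'(0^+),\label{fc}\\
\partial_\ell\ln\eta&=&-\Delta''(0^+)+\Delta''(0^+)^2
+(\tfrac32-\ln2)\Delta'(0^+)\Delta'''(0^+),\label{fe}
\end{eqnarray}
with $D=\Delta(0)+\frac{\kappa}{2}\Delta'(0^+)^2$.
Equations~(\ref{fl}) and (\ref{fe}) refer to depinning; in equilibrium
$\lambda=0$. We count $\varepsilon$, $\delta$ and $\Delta_i$ as
$O(\epsilon)$, and $\lambda$ as $O(\epsilon^2)$, which is its size at the
FP. The errors are $O(\epsilon^4)$ in Eqs.~(\ref{fD})--(\ref{fc}) and
$O(\epsilon^3)$ in Eq.~(\ref{fe}).

The derivation uses two published results for SR disorder.
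First, for $\Delta_2=\lambda=\psi=0$, Eqs.~(\ref{fD}) and (\ref{fe}) are the
two-loop equations of Chauve, Le Doussal and
Wiese.\cite{CLW,LWC02,LWC04} Second, at one loop and to linear order in
$\lambda$, one has\cite{LW03} $\partial_\ell\lambda=\zeta\lambda$ and
$\partial_\ell\ln c=-\lambda\Delta'(0^+)$. To that order $\lambda$ enters
the flow of $\Delta$ only through $\psi$, and it adds
$-\lambda\Delta'(0^+)=O(\epsilon^3)$ to Eq.~(\ref{fe}).

\section{Renormalization of the disorder}\label{sec2}

Near $d=a=4$ only the one-particle irreducible (1PI) functions with one or
two response fields diverge. The first is the mean force. Invariance under
uniform shifts of $u$ restricts its divergences to a constant,
$\partial_tu$, $\nabla^2u$ and $(\nabla u)^2$. The second has the form
$\Delta_1(u)+q^{-\tau}\Delta_2(u)$ as the external momentum $q\to0$.
We define all renormalized parameters by these coefficients at zero momentum
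and frequency, as is done for SR disorder.\cite{LWC02,LWC04}

The flow parameter is $\ell=-\ln\hat m$ with $\hat m=m/\sqrt c$. Inside loop
integrals we set $c=\eta=1$ and $\partial_\ell=-m\partial_m$. The
difference between $m$ and $\hat m$ changes the loop terms only by a
relative $O(\psi)=O(\epsilon^2)$, which is beyond our accuracy. Let
$G_p=(p^2+m^2)^{-1}$ and $I(s)=\int_pp^{-s}G_p^2$. Then
\begin{equation}
n(s)\equiv\partial_\ell I(s)=N_d\,m^{-\varepsilon-s}\,
\Gamma\Big(2-\frac{\varepsilon+s}{2}\Big)
\Gamma\Big(1+\frac{\varepsilon+s}{2}\Big),
\label{ns}
\end{equation}
where $N_d$ is the area of the unit sphere over $(2\pi)^d$, and
$N_4=1/8\pi^2$. The dimensionless couplings are $n(0)\Delta_1/c^2$,
$n(\tau)\Delta_2/c^2$ and $\lambda/c$, with $u$ measured in units of
$\hat m^{-\zeta}$. These rescalings produce the terms linear in the
couplings in Eqs.~(\ref{fD})--(\ref{fl}).

\paragraph{One loop.}
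Write $\Delta_{(p)}=\Delta_1+p^{-\tau}\Delta_2$. For $q\to0$ the one-loop
corrections are\cite{FLW,F08}
\begin{eqnarray}
\delta\Delta_{(q)}&=&-\tfrac12\int_pG_p^2\,\big[\Delta_{(p)}^2\big]''
+\Delta_{(q)}''\int_pG_p^2\,\Delta_{(p)}(0),\nonumber\\
\delta\eta&=&-\int_pG_p^2\,\Delta_{(p)}''(0^+).\label{one}
\end{eqnarray}
Their finite parts now matter, because a term $\tau\Delta^2$ is as large as
a two-loop term. Apply $\partial_\ell$ and pass to dimensionless variables.
Every integral is then absorbed exactly, except that the term
$-\frac12[\Delta_2^2]''$ keeps a factor $n(0)n(2\tau)/n(\tau)^2$.
Since $\ln n(s)$ is smooth, this factor is $1+O(\tau^2)$. In our
normalization the flow of the disorder thus has no term $\tau\Delta^2$, and
that of $\ln\eta$ has no term $\tau\Delta$.

\paragraph{Two loops.}
A LR graph differs from its SR counterpart by a factor $|p|^{-\tau}$ on each
$\Delta_2$ line. These factors are integrable at small momenta, and for
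small $\varepsilon,\tau$ they do not change which subgraphs diverge.
Apart from the shift of the threshold, each divergent subgraph of a two-loop
graph is a one-loop correction to $\Delta_1$, $\Delta_2$, $\eta$ or $c$.
There is none to $\lambda$, since $\Delta_2'''(0)=0$.

When the graphs are expressed through renormalized parameters, all these
subgraphs are subtracted at zero momentum. The derivative $m\partial_m$
then removes the overall divergence. Each coefficient in the flow equations
is therefore a convergent integral, regular at $\varepsilon=\tau=0$.
In particular, its limit does not depend on the ratio $\tau/\varepsilon$.
Honkonen and Nalimov\cite{HN} discuss such regular double expansions for
conventional field theories. We check the argument explicitly for the
friction in Sec.~\ref{sec3}.

The two-loop terms in the flow of the disorder are already
$O(\epsilon^3)$, and those for $\ln\eta$ are $O(\epsilon^2)$. Both may thus
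be evaluated at $\tau=0$. There $g(x)=\delta^d(x)$, and the model is the SR
model with correlator $\Delta_1+\Delta_2$. Together with the one-loop
result, this establishes Eqs.~(\ref{fD}) and (\ref{fe}).

The cusp causes no new ambiguity. Only the local vertex $\Delta_1$ has odd
derivatives at the origin. An anomalous two-loop graph for the disorder
contains two such vertices, and its third disorder line carries only the
external momentum. Its loop integrals are hence those of the SR theory.

\paragraph{The LR part.}
A graph for the disorder consists of two trees of response lines, joined by
disorder lines. It behaves as $q^{-\tau}$ only if the trees are joined by a
single $\Delta_2$ line. The flow of $\Delta_2$ is therefore given by those
SR terms that are linear in the correlator at $u\neq0$. These add up to
$D\Delta''(u)$, and replacing $\Delta''$ by $\Delta_2''$ gives
Eq.~(\ref{fD2}).

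Cutting the single joining line also gives a statement valid to all orders.
For the unrescaled correlator, Fourier transformed in $u$,
\begin{equation}
\hat\Delta_2(k)=|Z(k)|^2\,\hat\Delta_2^{\rm bare}(k).\label{Z}
\end{equation}
Here $Z(k)$ is the factor that renormalizes a weak additional force
$e^{iku}$. A constant force cannot enter a 1PI loop, so $Z(0)=1$. Hence
$\hat\Delta_2$ stays nonnegative, and the lowest nonzero moment of
$\Delta_2$ is not renormalized. This extends the relations~(\ref{exact})
to depinning, including $\lambda\neq0$.

Equation~(\ref{Z}) provides an independent check in equilibrium.
First-order perturbation of the ground state energy gives
$Z(k)=\overline{e^{ik(u-w)}}$. Consequently $D$ must equal
$\partial_\ell\overline{(u-w)^2}$. In bare parameters, and omitting terms
that vanish at $\tau=0$,
\[
\overline{(u-w)^2}=\int_pG_p^2\Delta_{(p)}(0)-\Delta'(0^+)^2I_A ,
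\]
where\cite{CLW}
\[
I_A=\int_{p,k}G_p^2G_kG_{p+k}
=n(0)^2\Big[\frac{1}{2\varepsilon^2}+\frac{1}{4\varepsilon}+O(1)\Big].
\]
The bare $\Delta_1(0)$ exceeds the renormalized one by
$\Delta'(0^+)^2I(0)$. The poles cancel on differentiation and leave
$\Delta(0)-\frac12\Delta'(0^+)^2$, as required.

\section{Broken tilt symmetry}\label{sec3}

The remaining equations follow from the mean force on a background
$vt+\phi(x)$. Let $R_{ij}$ be the response function between the space-time
points $i$ and $j$; its time integral is $G(x_i-x_j)$. Let $\Delta_{ij}$ be
the correlator~(\ref{cor}) evaluated on the background. We iterate
Eq.~(\ref{eom}) to fourth order in $F$, pair the forces, and drop the
reducible tadpoles. The mean force at point 1 is $\int R_{12}\Delta'_{12}$
plus the integral over points 2, 3 and 4 of
\begin{eqnarray}
&{\rm(a)}&\ -R_{12}R_{23}R_{34}\,\Delta''_{13}\Delta'_{24},\qquad
{\rm(b)}\ -R_{12}R_{23}R_{34}\,\Delta'_{14}\Delta''_{23},\nonumber\\
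&{\rm(c)}&\ +R_{12}R_{23}R_{24}\,\Delta'_{13}\Delta''_{24},\qquad
{\rm(d)}\ +R_{12}R_{23}R_{14}\,\Delta''_{13}\Delta'_{24},\nonumber\\
&{\rm(e)}&\ +R_{12}\big[\tfrac12R_{23}R_{24}-R_{23}R_{14}
+\tfrac12R_{13}R_{14}\big]\Delta'''_{12}\Delta_{34}.\label{graphs}
\end{eqnarray}
At depinning the manifold only moves forward.\cite{Mid} An odd derivative
of a local vertex therefore carries the sign of $t_i-t_j$.

Two cancellations hold for any $\phi$ as $v\to0$. If the factor $\Delta''$
is local, (a) cancels (d) and (b) cancels (c). If $\Delta'''_{12}$ is local,
the bracket in (e) vanishes after the time integrations. Below we write
$H=G*G$ for the spatial convolution, so that $H(0)=I(0)$.

\paragraph{KPZ term.}
Take a uniform tilt, $\phi=\vartheta\cdot x$. Local vertices do not depend
on $\vartheta$. Graphs in which $\Delta_2$ carries an odd total number of
derivatives vanish under $x\to-x$. This removes the one-loop term and all
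graphs with two LR lines. What remains is (a)--(d), with a local
$\Delta'$ and a LR $\Delta''$.

In (d) the points 2 and 4 then coincide in space. The factor
$R_{12}R_{14}\,{\rm sign}(t_2-t_4)$ is antisymmetric in the two times and
integrates to zero. In (a), (b) and (c) causality fixes the sign. They give,
in this order, the three terms of $M$ in
\begin{eqnarray}
\overline F(\vartheta)&=&{\rm const}
-\Delta'(0^+)\int_xg(x)\,\Delta_2''(\vartheta\cdot x)\,M(x),
\label{tilt}\\
M(x)&=&(G*G^2)(x)+G(x)H(x)-G(x)H(0).\nonumber
\end{eqnarray}
At short distances $G\propto|x|^{2-d}$. The equations
$-\nabla^2(G*G^2)\simeq G^2$ and $-\nabla^2H\simeq G$ then give
\[
G*G^2\simeq\frac{x^2G^2}{2(d-3)\varepsilon},\qquad
H(x)-H(0)\simeq-\frac{x^2G}{2\varepsilon}.
\]
The poles cancel in $M$, but a finite remainder survives:
\[
M(x)\simeq\frac{x^2G(x)^2}{2(d-3)} .
\]
In $d=4$, $x^2M$ is thus a function of $m|x|$ that equals $2N_4^2$ at the
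origin. It decays exponentially at infinity. The coefficient of
$\vartheta^2$ in Eq.~(\ref{tilt}) is
\[
\delta\lambda=-\frac{1}{2d}\,\Delta'(0^+)\Delta_2''''(0)\int_xx^2gM .
\]
Its flow follows from
\[
\int_xx^2g\,\partial_\ell M
=\tau\int_0^\infty\frac{dx}{x}\,(-m\partial_m)(x^2M)=2\tau N_4^2 .
\]
This is the source term in Eq.~(\ref{fl}). It requires both the cusp of the
SR part and the nonlocality of the LR part, which is why it first appears at
two loops.

A tilt-dependent threshold was identified as the origin of the KPZ term in
anisotropic media by Tang, Kardar and Dhar.\cite{TKD} The role of the cusp
was shown for other models in Ref.~\refcite{LW03}. In equilibrium the
symmetry $u\to-u$ excludes the term.

\paragraph{Elasticity.}
We now expand to first order in $\phi$. The two-loop coefficient in $\psi$
is regular in the exponents $\tau$ of its two disorder lines, and the STS
makes it vanish when both are zero. To first order in $\tau$ it therefore
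suffices to keep one line nonlocal. The other may be taken local, with
correlator $\Delta$.

The terms with a local $\Delta'$ do not contribute, because
$\Delta_2'''(0)=0$. After the cancellations noted above, only the one-loop
term and (e) with a local $\Delta_{34}$ remain. In bare parameters,
\[
\delta c=-\frac1{2d}\int_xx^2gG\,\Big\{\Delta_2''(0)
+\Delta_2''''(0)\Delta(0)\big[H(0)-H(x)\big]\Big\}.
\]
By Eq.~(\ref{one}), the term with $H(0)$ completes the renormalized
$\Delta_2''(0)$. Using $\partial_\ell G=2m^2H$, we get
\begin{eqnarray}
-\partial_\ell c&=&\frac{\Delta_2''(0)}{2d}\int_x2m^2x^2gH
+\frac{\Delta_2''''(0)\Delta(0)}{2d}\,J,\label{dc}\\
J&=&\int_xx^2g\,\Big\{G\,\partial_\ell\big[H(0)-H(x)\big]-2m^2H^2\Big\}.
\nonumber
\end{eqnarray}
The Fourier transform of $x^2g$ is $\tau(2-\delta)p^{-\tau-2}$. The first
integral is hence $2m^2\tau(2-\delta)I(\tau+2)$, which equals
$2\tau n(\tau)$ exactly.

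The integral $J$ converges and can be evaluated at $d=4$, $m=1$. There
$G=2N_4K_1(x)/x$ and $H=N_4K_0(x)$, with $K_0,K_1$ the modified Bessel
functions. To first order in $\tau$,
\begin{eqnarray*}
J&=&2\tau N_4^2\int_0^\infty dx\,\big(K_1-xK_1^2-xK_0^2\big)\\
&=&2\tau N_4^2\,\big[(xK_1-1)K_0\big]_0^\infty=0 .
\end{eqnarray*}
Adding the one-loop KPZ contribution gives Eq.~(\ref{fc}).

\paragraph{Friction.}
The same graphs test the regularity argument of Sec.~\ref{sec2}. Set
$\phi=0$ and expand to first order in $v$. The terms $\Delta'\Delta'''$
contain only $\Delta_1$ and are unchanged from the SR theory. In the others,
each response line contributes its mean delay $G_p$. With
$\alpha_p=\Delta''_{(p)}(0^+)$ they sum to
\begin{eqnarray*}
\delta^{(2)}\eta&=&\int_{p,k}\Big\{\alpha_p\alpha_k
\big[2G_pG_kG_{p+k}^2+G_k^2G_{p+k}^2+2G_k^3(G_{p+k}-G_p)\big]\\
&&\qquad+\Delta''''_{(p)}(0^+)\Delta_{(k)}(0)\,
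G_k^2\,(G_{p+k}^2-G_p^2)\Big\}.
\end{eqnarray*}
The third term is a self-energy insertion. Its divergence is removed by
renormalizing $c$, and the remainder vanishes at $\tau=0$. After
subtraction, the second and fourth terms leave convergent integrals of
differences such as $\alpha_{q-k}-\alpha_k$. These also vanish at $\tau=0$.
The first term contributes to $\partial_\ell\ln\eta$ the amount
\[
2\int_q\Big\{(\partial_\ell G_q^2)\big[B(q)-B(0)\big]
+G_q^2\,\partial_\ell B(q)\Big\},
\]
where $B(q)=\int_k\alpha_k\alpha_{q-k}G_kG_{q-k}$. This converges for all
small $\varepsilon$ and $\tau$. Its limit is
$\alpha^2\partial_\ell[2I_A-I(0)^2]$, which is the term $\Delta''(0^+)^2$ in
Eq.~(\ref{fe}).

\section{Universality classes}

\paragraph{Depinning exponents.}
At a FP we expand Eq.~(\ref{fD}) with $\kappa=1$ in powers of $u>0$, using
$\Delta_2'(0)=0$. With all derivatives taken at $0^+$, the terms of order
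$u$ and $u^2$ give
\begin{eqnarray*}
\varepsilon-\zeta+2\psi-3\Delta''+6\Delta''^2+4\Delta'\Delta'''
&=&O(\epsilon^3),\\
\varepsilon\Delta''+\tau\Delta_2''-3\Delta''^2-4\Delta'\Delta'''
&=&O(\epsilon^3).
\end{eqnarray*}
Let $\mu=(\varepsilon-\zeta)/3$. Since $\tau\Delta_2''=4\psi+O(\epsilon^3)$,
the solution is
\[
\Delta'\Delta'''=\tfrac14\mu\zeta+\psi,\qquad
\Delta''=\mu+\tfrac23\psi+2\mu^2+\tfrac43\Delta'\Delta'''.
\]
Substitution into $z=2+\psi+\partial_\ell\ln\eta$ yields
\begin{equation}
z=2-\mu-\mu^2+(\tfrac16-\ln2)\frac{\mu\zeta}{4}
+(\tfrac12-\ln2)\,\psi+O(\epsilon^3).\label{zgen}
\end{equation}
For RF disorder we insert Eq.~(\ref{exact}) and put
$\mu_0=(3\varepsilon-\delta)/9$. Up to $O(\epsilon^3)$,
\begin{eqnarray}
z&=&2-\mu_0-\mu_0^2-\frac{6\ln2-1}{72}\,\mu_0\delta
+\Big(\frac{13}{18}-\ln2\Big)\psi,\label{z}\\
\beta&=&1-\frac{\mu_0}{2}-\frac{\mu_0^2}{2}
-\frac{11+6\ln2}{144}\,\mu_0\delta-\frac{5+18\ln2}{36}\,\psi .\label{beta}
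\end{eqnarray}
Only the leading order of $\psi$ is needed here. It is plotted in
Ref.~\refcite{F08} and bounded in Eq.~(\ref{bound}) below.

At one loop, $z$ crosses 2 and $\beta$ crosses 1 on the same line,
$\delta=3\varepsilon$. At two loops this line splits. One has $\beta=1$ at
$\delta=3\varepsilon-8.74|\psi|$, and $z=2$ at
$\delta=3\varepsilon+0.26|\psi|$. Between the two lines $\beta>1$ while
$z<2$.

\paragraph{KPZ instability.}
Beyond the Larkin scale $L_c$ one has $\Delta'(0^+)<0$. By Eq.~(\ref{Z}),
$\Delta_2''''(0)=\int_kk^4\hat\Delta_2(k)$ is positive. The source in
Eq.~(\ref{fl}) is therefore strictly positive, and no FP with
$\tau\Delta_2\neq0$ and a cusp has $\lambda=0$. For $\zeta>0$ the FP lies at
\begin{equation}
\lambda^*=\frac{\tau}{4\zeta}\,\Delta'(0^+)\Delta_2''''(0)<0,
\qquad\lambda^*=O(\epsilon^2).\label{lstar}
\end{equation}
The entries of the stability matrix that couple $\lambda$ to the disorder
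are $O(\epsilon^2)$. The one-loop spectrum is thus supplemented by the
eigenvalue $\zeta+O(\epsilon^2)>0$, and the LR depinning FP is multicritical.

Starting from $\lambda=0$, with the disorder near its FP, one finds
$\lambda=|\lambda^*|[(L/L_c)^\zeta-1]$ at scale $L$. Contrary to the
one-loop conclusion,\cite{FLW} model~(\ref{eom}) is therefore driven to
positive KPZ coupling. It leaves the perturbative domain at
$L_\times\sim L_c|\lambda^*|^{-1/\zeta}$. Equations~(\ref{z}) and
(\ref{beta}) are asymptotic if a bare KPZ term is tuned to the critical
surface. Without tuning they hold in the window
$1\ll L/L_c\ll\epsilon^{-1/\zeta}$, where $\lambda\ll\epsilon$. Even an
irrelevant LR part leaves behind a positive $\lambda$, which then grows.

\paragraph{RF disorder.}
We choose the unit of $u$ so that $\Delta=\zeta y(u)$ with $y(0)=1$, and
define $\chi=-y'(0^+)$ and $r=\tau/\zeta$. With Eq.~(\ref{exact}), the FP of
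Eq.~(\ref{fD2}) is a Gaussian,
\[
\Delta_2=\zeta y_2,\qquad y_2=b\,e^{-u^2/2\rho},\qquad
\rho=1+\tfrac{\kappa}{2}\zeta\chi^2 .
\]
Equation~(\ref{fD}) becomes
\begin{eqnarray}
&&(uy)'-r(y-y_2)-\tfrac12\big[(1-y)^2\big]''=\tfrac{\zeta}{2}\,Q',
\label{y}\\
&&Q=\big[(1-y)y'^2\big]'-\kappa\chi^2y'.\nonumber
\end{eqnarray}
Rapid decay of $y$ fixes the amplitude $b=b_0(r)+\zeta b_1(r)+\dots$.
The leading order is the one-loop FP, which was found numerically in
Ref.~\refcite{FLW}. For it, $\chi^2=1-r(1-b_0)$.

The correction $\zeta\xi$ to $y$ obeys $\xi(0)=0$ and
\[
(u\xi)'-r\xi+\big[(1-y)\xi\big]''
=\tfrac12Q'-r\big(b_1+\tfrac{\kappa}{4}b_0\chi^2u^2\big)e^{-u^2/2},
\]
where $y$ now denotes the one-loop solution. Let $h$ solve the adjoint
equation
\[
(1-y)h''=uh'+rh,\qquad h\sim u^{-r}\quad(u\to\infty).
\]
It cannot have a positive maximum, so it is positive and decreasing.
At the origin $h$ is bounded and $h'=O(\ln u)$. Multiplying by $h$ and
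integrating by parts therefore leaves no boundary terms, and
\begin{equation}
b_1=\frac{\int_0^\infty h\,\big[Q'-\frac{\kappa}{2}r\,b_0\chi^2u^2
e^{-u^2/2}\big]\,du}{2r\int_0^\infty h\,e^{-u^2/2}\,du}.\label{b1}
\end{equation}
In Eq.~(\ref{fc}) we now have $\Delta_2''(0)=-\zeta b/\rho$. At depinning
there is also the term
$\lambda^*\Delta'(0^+)=\frac34\tau\zeta^2b_0\chi^2$. Hence
\begin{equation}
\psi=-\frac{\tau\zeta}{4}\Big[b_0+\zeta b_1
+b_0\Big(\frac{\varepsilon}{4}-\frac{3+4\kappa}{2}\,\zeta\chi^2\Big)\Big]
+O(\epsilon^4).\label{psi3}
\end{equation}
One iteration with $\zeta=(\delta+2\psi)/3$ gives $\psi$, $\zeta$ and
$\nu=3/(6-\delta+\psi)$ to third order, for any $\delta/\varepsilon>1$.
This is the first order at which the equilibrium and depinning roughness
exponents differ.

The amplitude $b_0$ can be bounded without numerics, for any positive and
decreasing one-loop solution $y$. Let $S(u)=\int_0^u(y-y_2)$. Integrating
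Eq.~(\ref{y}) once at leading order gives $uy+(1-y)y'=rS$, so that
$S(0)=S(\infty)=0$. Since $uy_2+y_2'=0$, it also gives
\[
S''+uS'-rS=yy'\le0 .
\]
A negative minimum of $S$ is then impossible, so $S\ge0$. At $u=0$ this
implies $b_0\le1$. It also implies $(\ln y-y)'\ge-u$. Thus $y$ lies above
the SR solution, whose inverse function is $u_0(y)=\sqrt{2(y-1-\ln y)}$.
Therefore
\[
b_0\sqrt{\pi/2}=\int_0^\infty y\,du\ \ge\ \gamma_1
\equiv\int_0^1u_0\,dy=0.775304 ,
\]
where the value of $\gamma_1$ is known from the SR
theory.\cite{CLW,LWC04} With $b_c=\gamma_1\sqrt{2/\pi}=0.6186$, we obtain at
leading order
\begin{equation}
-\frac{\tau\delta}{12}\le\psi\le-b_c\,\frac{\tau\delta}{12}.\label{bound}
\end{equation}
For example, at $d=3$ and $a=2$ the truncated series give $z\approx1.86$
and $0.96<\beta<1.00$. The one-loop values are $1.89$ and $0.94$.

The vicinity of the SR FP can be treated explicitly. Integrating
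Eq.~(\ref{y}) over all $u>0$, with $Q(0)=(1+\kappa)\chi^3$, gives
\begin{equation}
r\int_0^\infty(y-y_2)\,du=\frac{1+\kappa}{2}\,\zeta\chi^3.\label{sum}
\end{equation}
In equilibrium $\int\Delta_1=0$, as at one loop. At depinning this property
is lost. For small $r$ one then has $\tau b=b_c(\tau-\zeta^2/\gamma_1)$, so
the LR FP exists only above
\begin{equation}
\delta_c=\varepsilon+\frac{\varepsilon^2}{9\gamma_1}
=\varepsilon+0.14331\,\varepsilon^2 .\label{dcrit}
\end{equation}
Just above this line, $\psi\simeq-0.05155\,\varepsilon(\delta-\delta_c)$.
The value $\delta_c$ equals $3\zeta_{\rm SR}$ at two loops,\cite{CLW} so
$\zeta$ is continuous. At $\delta=\delta_c$, Eqs.~(\ref{z}) and (\ref{beta})
reduce to
\[
z=2-\tfrac29\varepsilon-0.04321\varepsilon^2,\qquad
\beta=1-\tfrac19\varepsilon-0.04012\varepsilon^2,
\]
which are the known SR exponents.\cite{CLW}

In equilibrium the crossover stays at $\tau=0$. As $r\to0$, $y$ tends to the
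two-loop SR solution. Integrating Eq.~(\ref{y}) once, dividing by $y$ and
integrating again gives $u=u_0-\varepsilon W/6u_0$, where
\[
W=4y-2+\frac{2y\ln y}{1-y}+2\,{\rm Li}_2(1-y)-\ln y .
\]
Hence $\int_0^\infty y\,du=\gamma_1+\varepsilon\gamma_2$, with\cite{LWC04}
$\gamma_2=-\frac16\int_0^1W\,dy/u_0=-0.13946$. Equation~(\ref{sum}) gives
$b=\sqrt{2/\pi\rho}\,(\gamma_1+\varepsilon\gamma_2)$, where
$\rho=1-\varepsilon/6$. To first order in $\tau$ we thus find
\begin{equation}
\psi=-\frac{b_c\,\tau\varepsilon}{12}
\Big[1+\Big(\frac12+\frac{\gamma_2}{\gamma_1}\Big)\varepsilon\Big]
=-0.05155\,\tau\varepsilon\,(1+0.3201\,\varepsilon).
\end{equation}

\paragraph{RB disorder.}
By Eq.~(\ref{Z}), the condition $\int\Delta_2=0$ is preserved even at
depinning. A LR part of RB type therefore cannot flow to the LR RF FP.
This differs from the SR problem, where RB disorder turns into RF
disorder.\cite{CLW} Such a LR part destabilizes the SR depinning FP only for
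\[
\delta>5\zeta_{\rm SR}=\tfrac53\varepsilon\,(1+0.14331\varepsilon).
\]
At the LR RB FP one has $\Delta_2\propto-\partial_u^2e^{-\zeta u^2/2D}$.
Its dynamic exponent is given by Eq.~(\ref{zgen}) with
$\zeta=(\delta+2\psi)/5$, and it has the same KPZ instability.

\paragraph{Random periodic.}
We consider equilibrium with period one, so that $\zeta=0$ and
$\Delta_2\propto\cos2\pi u$ at the FP. Equation~(\ref{Z}) then requires
$|Z(2\pi)|^2\propto\hat m^{\delta+2\psi}$. Translational order thus decays
with the exponent $\delta+2\psi$, to all orders. Equation~(\ref{fD2}) gives
$4\pi^2D=\delta+2\psi$. Since $D=\partial_\ell\overline{(u-w)^2}$,
\begin{equation}
\overline{(u_x-u_0)^2}=
\Big[\frac{\delta+2\psi}{2\pi^2}+O(\epsilon^3)\Big]\ln|x| .
\end{equation}
The SR FP is\cite{CLW}
$\Delta=(\varepsilon/6+\varepsilon^2/9)[\frac16-u(1-u)]$, for which
$2D=\varepsilon/18+\varepsilon^2/108$. (The Letter\cite{CLW} quotes
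$7\varepsilon^2/108$ for the second term of this amplitude. Both derivations
of $D$ in Sec.~\ref{sec2} give $\varepsilon^2/108$.) The LR disorder is
relevant when $\delta>4\pi^2D$, that is, for
\begin{equation}
\delta>\frac{\pi^2}{9}\Big(\varepsilon+\frac{\varepsilon^2}{6}\Big).
\end{equation}

All these results are perturbative, with the same status as the two-loop SR
theory on which they build. For general $\delta/\varepsilon$, the
third-order RF coefficient is given by the quadrature~(\ref{b1}), which we
have not evaluated numerically. We have also not determined the behavior
beyond $L_\times$. It may be governed by the quenched KPZ
class\cite{TKD,MW} or by a LR counterpart of it.

\end{document}
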